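\documentclass[a4paper,amsfonts,amssymb,amsmath,reprint,showkeys,nofootinbib,twoside]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage[margin=0.75in]{geometry}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\lead}[1]{\medskip\textbf{\textit{#1}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Faster quantum sequence alignment with guaranteed accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives faster algorithms for quantum sequence alignment (QSA), the task of placing a target of length $m$ in a database of length $N$ at the smallest Hamming distance $d$. An optimal alignment is found in time $\tO(\sqrt{Nd}+\sqrt{N/m}\,\min\{d^{3/2},dm^{1/3}\})$. The best earlier bound has $d^2$ in place of the minimum, and the range in which the $\Omega(\sqrt{Nd})$ lower bound is attained grows from $d\le m^{1/3}$ to $d\le m^{1/2}$. An alignment within a factor $1+\epsilon$ of the optimum is found in time $\tO(\sqrt N/\epsilon)$ for every $m$ and $d$, which removes a factor $\sqrt{m/d}$ from the earlier approximation bound and is optimal up to logarithms for fixed $\epsilon$. Both guarantees hold for all inputs. They persist when the data are loaded by approximate circuits, provided that these can be compiled to any fixed fidelity above $1/2$.
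\end{abstract}
\keywords{quantum computing, quantum bioinformatics, quantum sequence alignment, pattern matching with mismatches}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the analysis of DNA and protein data begins by finding where one sequence fits inside another. Mutations and sequencing errors make perfect copies unusual, so the useful answer is the closest fit. When only substitutions are counted, the problem is to place a target of $m$ letters in a database of $N$ letters so that the number $d$ of mismatches is as small as possible.

Dynamic programming solves this problem, and its versions with gaps, in $O(Nm)$ time~\cite{nw,sw}. Methods based on convolution and periodicity are much faster for substitutions~\cite{fp,abr,cfpss,gu,fjpu}. Every classical method must nevertheless read $\Omega(N)$ letters in the worst case.

Grover's search~\cite{grover} avoids this limit, and Hollenberg used it to formulate quantum sequence alignment (QSA)~\cite{holl}. Creevey, Jing and Hollenberg~\cite{cjh} implemented QSA with data loaded by a genetic algorithm for state preparation (GASP)~\cite{gasp}. In simulations with data registers of $3$ to $8$ qubits, they found that the average accuracy remains high at reduced loading fidelity. That approach uses of order $\sqrt N$ Grover layers, each acting on all $m$ letters, and it has no worst-case guarantee under imperfect loading. Faster algorithms have come from the study of string matching. Exact matching takes time $\tO(\sqrt N)$~\cite{rv}, where $\tO$ hides powers of $\log N$. Jin and Nogler~\cite{jn} allowed $d$ mismatches in time $\tO(d\sqrt N)$. Kociumaka, Nogler and Wellnitz (KNW)~\cite{knw} reached the optimal $\tO(\sqrt{Nd})$ queries with time $\tO(\sqrt{Nd}+\sqrt{N/m}\,d^2)$, and asked whether the $d^2$ term can be reduced. Habib and Shahriar~\cite{hs} allowed a relative error $\epsilon$ in the distance and obtained time $\tO(\epsilon^{-1}\sqrt{Nm/d})$.

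In this paper we improve both of the last two bounds, which to our knowledge were the best available (Table~\ref{tab:bounds}). Theorem~\ref{thm:exact} reduces $d^2$ to $\min\{d^{3/2},dm^{1/3}\}$ and keeps the optimal query count. This answers the question of KNW for the problem of finding an alignment with mismatches. Theorem~\ref{thm:approx} gives a $(1+\epsilon)$-approximate alignment in time $\tO(\sqrt N/\epsilon)$. For fixed $\epsilon$ this is the cost of exact matching, whereas the better of Refs.~\cite{knw,hs} needs $\sqrt N\,m^{3/10}$ at $d=m^{2/5}$. Theorem~\ref{thm:load} supplies a worst-case counterpart to the tolerance of loading errors observed in Ref.~\cite{cjh}.

The results are asymptotic and assume a fault-tolerant computer with quantum random access memory, as in Refs.~\cite{jn,knw}. No simulations are reported.

Section~\ref{sec:classical} reviews the classical ideas that we use. Section~\ref{sec:exact} develops the exact algorithm and Section~\ref{sec:approx} the approximate one. Section~\ref{sec:load} treats imperfect data encoding, and Section~\ref{sec:conclusion} concludes.

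\begin{table}[b]
\caption{Quantum time for alignment at distance $d\ge1$, omitting logarithmic factors.}\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{ll}
\multicolumn{2}{l}{\textit{Optimal alignment}}\\
Ref.~\cite{jn} & $d\sqrt N$\\
Ref.~\cite{knw} & $\sqrt{Nd}+\sqrt{N/m}\,d^2$\\
Theorem~\ref{thm:exact} & $\sqrt{Nd}+\sqrt{N/m}\,\min\{d^{3/2},dm^{1/3}\}$\\
Lower bound & $\sqrt{Nd}$ \quad ($d\le m/2$)\\
\hline
\multicolumn{2}{l}{\textit{Within a factor $1+\epsilon$}}\\
Ref.~\cite{hs} & $\epsilon^{-1}\sqrt{Nm/d}$\\
Theorem~\ref{thm:approx} & $\epsilon^{-1}\sqrt N$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Classical Sequence Alignment}\label{sec:classical}

Let the database $\cD$ and the target $x$ have lengths $N\ge m$, over an alphabet of $L\le N^{O(1)}$ letters. Positions are numbered from $0$, and all intervals are intervals of integers. The distance table and its minimum are
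\begin{equation}
\begin{aligned}
T[i]&=\#\{a\in[0,m):x[a]\ne\cD[i+a]\},\\
d&=\min_{0\le i\le N-m}T[i].
\end{aligned}
\end{equation}
Refs.~\cite{holl,cjh} count differing bits in a binary code for the letters. That is a special case: tag each bit with its place in the code word, so that positions out of register mismatch everywhere.

\lead{Convolution methods} count the matches of one letter at all positions with a fast Fourier transform (FFT)~\cite{fp}. For $N=O(m)$ this gives the table in time $\tO(Lm)$. Using the FFT only for frequent letters gives $\tO(m^{3/2})$~\cite{abr}, and Fischer, Jin, Polak and Uzna\'nski have recently lowered this exponent by a positive constant~\cite{fjpu}.

\lead{Periodicity methods} compare the target with its own shifts. Define the breaks of a shift $h>0$ as
\begin{equation}
\Br(h)=\{a\in[0,m-h):x[a]\ne x[a+h]\}.
\end{equation}
The letter $\cD[i+h+a]$ faces $x[a+h]$ in alignment $i$ and $x[a]$ in alignment $i+h$, so
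\begin{equation}\label{eq:triangle}
|\Br(h)|\le T[i]+T[i+h].
\end{equation}
Clifford et al.~\cite{cfpss} deduced that either good alignments are well separated or the sequences compress into few runs. Gawrychowski and Uzna\'nski~\cite{gu} handled the runs using second differences and a division of the letters into heavy and light. Clifford, Kociumaka and Porat~\cite{ckp} showed that the mismatches of all nearby good alignments have a short joint description, and KNW recover it from logarithmically many alignments. Charalampopoulos, Kociumaka and Wellnitz~\cite{ckw} showed that a target has many aperiodic blocks, or has repetitive regions with a prescribed density of defects, or is nearly periodic as a whole.

Section~\ref{sec:exact} builds on Refs.~\cite{cfpss,gu,ckp,knw}. Its new ingredients are a way to evaluate any one candidate in time nearly linear in its distance, and a sweep over the runs that can start anywhere and can therefore be amplified. Section~\ref{sec:approx} uses a local, randomised version of the three cases of Ref.~\cite{ckw}. It avoids the analysis of the whole target made in Refs.~\cite{jn,knw}, which alone takes time $\tO(\sqrt{md})$.

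\section{Quantum Sequence Alignment (QSA) Algorithm}\label{sec:exact}

The database is accessed by queries
\begin{equation}\label{eq:oracle}
\ket j\ket b\mapsto\ket j\ket{b\oplus\cD[j]},
\end{equation}
and the target likewise. Time counts queries, elementary gates and random access operations on quantum memory. ``With high probability'' means with probability $1-N^{-c}$ for any chosen constant $c$.

Put $R=\lceil2\log_2m\rceil$. We call $x$ \emph{$k$-repetitive} if $|\Br(\ell)|\le160Rk$ for some $1\le\ell\le\min\{k,m/2\}$, and we write
\begin{equation}
\Phi(k)=\min\{k^{3/2},\,km^{1/3},\,Lm\}.
\end{equation}

\begin{theorem}\label{thm:exact}
Let $\bar d=\max\{d,1\}$. With high probability, a quantum algorithm finds $d$ and a position attaining it, using $\tO(\sqrt{N\bar d})$ queries and time
\begin{equation}\label{eq:main}
\tO\Big(\sqrt{N\bar d}+\sqrt{N/m}\;\Phi(\bar d)\Big).
\end{equation}
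If $x$ is not $2\bar d$-repetitive, the second term is absent.
\end{theorem}

The rest of this section proves the theorem.

\lead{Standard subroutines.} Let $S$ be a subset of an interval of length $n$, with membership decided by $O(1)$ queries.

\textsc{Amplify}~\cite{bhmt}. If a procedure flags its output as successful with probability at least $p$, then $\tO(p^{-1/2})$ uses of it and its inverse produce a flagged output.

\textsc{List}~\cite{bbht}. In time $\tO(\sqrt{nK})$, for $K\ge1$, one lists $S$ or learns that $|S|>K$.

\textsc{Match}~\cite{rv}. The first exact occurrence of a string in a string of length $n$ is found in time $\tO(\sqrt n)$.

\textsc{Count}~\cite{bhmt}. For a cap $K$ and an error $0<\Delta\le K$, one estimates $\min\{|S|,K\}$ to within $\Delta$ in time $\tO(1+\sqrt{nK}/\Delta)$. Indeed, quantum counting with $t$ layers has error at most $2\pi\sqrt{n|S|}/t+\pi^2n/t^2$. For $t=\lceil8\sqrt{nK}/\Delta\rceil$ this is at most $\Delta\max\{1,|S|/K\}$, and we clip the estimate at $K$. In particular there is a \emph{gap test at $K$}, of cost $\tO(1+\sqrt{n/K})$, which accepts if $|S|\le K$ and rejects if $|S|\ge2K$.

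Repetition makes the failure probability of each subroutine an arbitrarily small inverse power of $N$. Only polynomially many calls are made, so we treat them as correct. A procedure that is amplified has its measurements deferred, and it is stopped if it exceeds its stated budget.

We also use two bounded-error algorithms of KNW~\cite{knw}. Both apply to a threshold $k\ge1$ and a database of length at most $3m/2$.
\begin{enumerate}
\item[(K1)] The set $\{i:T[i]\le k\}$ can be computed in time $\tO(\sqrt{mk}+k^2)$.
\item[(K2)] In time $\tO(\sqrt{mk})$ one can compute a superset of it which either has $\tO(k)$ elements, or is an arithmetic progression on which $T[i]\le10k$.
\end{enumerate}

\lead{Windows and candidates.} Fix $1\le k\le m$. We first seek a position with $T[i]\le k$. Divide the positions into windows of at most
\begin{equation}
W=\lfloor m/(4R)\rfloor
\end{equation}
consecutive values. We may assume that $m\ge64$, so that $W\ge1$, since plain Grover search suffices for bounded $m$. There are $\tO(N/m)$ windows, and each involves at most $3m/2$ letters of $\cD$. Consider a window containing a position $i^*$ with $T[i^*]\le k$.

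If $k\le m^{1/3}$, then (K1) solves the window in time $\tO(\sqrt{mk})$. Suppose that $k>m^{1/3}$ and run (K2). If it returns a list of $\tO(k)$ positions, apply the gap test at $k$ to the mismatches of each. In either case we obtain, in time $\tO(\sqrt{mk})$, a set $C$ of candidates in the window with
\begin{equation}
i^*\in C,\qquad T[i]\le10k\quad\text{for all }i\in C.
\end{equation}
Write $i_0=\min C$ and $i_1=\max C$.

\lead{Non-repetitive targets.} By Eq.~\eqref{eq:triangle}, a positive difference $h$ of two candidates has $|\Br(h)|\le20k$. The next lemma extends such information to short signed sums.

\begin{lemma}\label{lem:path}
Let $h_1,\dots,h_r$ be positive differences of candidates, and suppose that each $\Br(h_j)$ has been listed together with the two letters at each break. Let $h$ be a sum of $s\le2R$ terms from $\{\pm h_1,\dots,\pm h_r\}$. Then at most $80Rk$ positions $a$ satisfy $a,a+h\in[0,m)$ and $x[a]\ne x[a+h]$. They can be listed, with both letters, in time $\tO(k)$ and without queries.
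\end{lemma}

\begin{proof}
Walk from $a$ to $a+h$ using the $s$ terms as steps. Use one fixed order with the positive steps first when $a<m/2$, and one with the negative steps first when $a\ge m/2$. Since $sW\le m/2$, the walk stays in $[0,m)$.

A step $\pm h_j$ changes the letter exactly when its lower end lies in $\Br(h_j)$. Once the order and the step are fixed, each break determines $a$. Hence at most $2s\cdot20k\le80Rk$ walks contain a change, and their starting points can be enumerated. Follow each of these walks through the stored lists. The letter before its first change is $x[a]$, and the letter after its last change is $x[a+h]$. On every other walk the two ends agree.
\end{proof}

To apply the lemma, every candidate must differ from $i_0$ by a \emph{short} signed sum. We arrange this with a maximal set whose subset sums are distinct. Such dissociated sets are a standard device in additive combinatorics~\cite{tv}.

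\begin{lemma}\label{lem:sparse}
Suppose that $k>m^{1/3}$ and that $|\Br(\ell)|>80Rk$ for all $1\le\ell\le\min\{k,m/2\}$. Then a position in the window with $T[i]\le k$ can be found in time $\tO(\sqrt{mk})$.
\end{lemma}

\begin{proof}
Starting from $r=0$, maintain the sorted set
\begin{equation}
\Sigma=\Big\{\sum_{j=1}^r\sigma_jh_j:\sigma_j\in\{-1,0,1\}\Big\},
\end{equation}
with one representation of each element. While some $i\in C$ has $i-i_0\notin\Sigma$, append $h_{r+1}=i-i_0$ and update $\Sigma$. Each round takes time $\tO(|\Sigma|)$, because at most $|\Sigma|+1$ candidates need to be inspected.

The $2^r$ subset sums of the $h_j$ are distinct. Otherwise, the last generator on which two subsets of equal sum differ would be a signed sum of earlier generators, contrary to its choice. Thus $2^r\le rW+1\le rm$. As $r\le2^{r/2}$ for $r\ge4$, it follows that $r\le R$.

A positive difference $\ell$ of two elements of $\Sigma$ is a sum of at most $2R$ terms $\pm h_j$. So $\ell\le m/2$, and $|\Br(\ell)|\le80Rk$ by Lemma~\ref{lem:path}. The hypothesis then forces $\ell>k$. Therefore $|\Sigma|=O(m/k)$ throughout, and the construction takes time $\tO(m/k)$, which is $\tO(\sqrt{mk})$ since $k>m^{1/3}$. At the end $C\subseteq i_0+\Sigma$, so $|C|=O(m/k)$.

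Now \textsc{List} the sets $\Br(h_j)$ and the mismatches of the alignments $i_0$ and $i_1$, with their letters. This takes time $\tO(\sqrt{mk})$. To evaluate $T[i]$ for $i\in C$, consider the chains
\begin{equation}
\begin{aligned}
x[a]&\to x[a+i-i_0]\to\cD[i+a]&&(a<m/2),\\
x[a]&\to x[a+i-i_1]\to\cD[i+a]&&(a\ge m/2).
\end{aligned}
\end{equation}
The middle positions lie in $[0,m)$. Both $i-i_0$ and $i-i_1$ are sums of at most $2R$ terms $\pm h_j$, so Lemma~\ref{lem:path} lists the changes along the first link. The second link is a comparison in alignment $i_0$ or $i_1$, whose changes are already listed. Position $a$ is a mismatch precisely when just one link changes, or both change and the outer letters differ. Merging the lists therefore gives $T[i]$ in time $\tO(k)$.

Finally, \textsc{Amplify} the evaluation of a random candidate. This costs $\tO(k\sqrt{m/k})=\tO(\sqrt{mk})$.
\end{proof}

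\lead{Repetitive targets.} Here a window may contain far more than $m/k$ candidates, but both sequences can be learnt completely.

\begin{lemma}\label{lem:dense}
Suppose that we are given $1\le\ell\le\min\{k,m/2\}$ with $|\Br(\ell)|\le160Rk$. Then a position in the window with $T[i]\le k$ can be found with $\tO(\sqrt{mk})$ queries in time $\tO(\sqrt{mk}+\Phi(k))$.
\end{lemma}

\begin{proof}
Restrict $\cD$ to $[i_0,i_1+m)$. The alignments $i_0$ and $i_1$ overlap in at least $m-W\ge\ell$ letters, so each pair of positions $j,j+\ell$ lies within one of them. If $\cD[j]\ne\cD[j+\ell]$, the pair faces a break of $x$ or includes a mismatch. There are thus at most $2(160Rk+20k)$ such pairs. \textsc{List} these pairs and $\Br(\ell)$, with their letters, and read the first $\ell$ letters of both sequences. This takes time $\tO(\sqrt{mk})$. It describes both sequences by $\tO(k)$ \emph{runs}, that is, maximal progressions of step $\ell$ on which the letter is constant. No further queries are made. Renumber the restricted database as $\cD[0,n)$.

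For each letter $c$ and all integers $i,a,j$, define
\begin{equation}
\begin{aligned}
M_c(i)&=\#\{a:x[a]=\cD[i+a]=c\},\\
u_c(a)&=\mathbf 1[x[a]=c]-\mathbf 1[x[a-\ell]=c],\\
v_c(j)&=\mathbf 1[\cD[j]=c]-\mathbf 1[\cD[j-\ell]=c],
\end{aligned}
\end{equation}
where a position outside a sequence carries no letter. Then $T[i]=m-\sum_cM_c(i)$ for $0\le i\le n-m$. Expanding the product $u_cv_c$ gives the second-difference identity used in Ref.~\cite{gu},
\begin{multline}\label{eq:rec}
M_c(i+\ell)=2M_c(i)-M_c(i-\ell)\\
-\sum_au_c(a)v_c(a+i).
\end{multline}
Each run contributes two nonzero entries to the vectors $u_c,v_c$. Fix an integer $\kappa=\tO(k)$ bounding the total number of these entries.

Given a parameter $\tau\ge0$, call a letter heavy if it has more than $\tau$ nonzero entries, and light otherwise. If there are $H>0$ heavy letters, tabulate the sum of their $M_c$ by FFT in time $\tO(Hm)$. Let $M$ be the sum of $M_c$ over the light letters. An \emph{event at $i$} is a triple $(c,a,j)$ with $c$ light, $u_c(a)v_c(j)\ne0$ and $j-a=i$. There are at most $\kappa\tau$ events in all, and at most $\kappa$ at any one shift.

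All events lie at shifts in $[-m-\ell,n+\ell)$. Order these shifts by the key $(i\bmod\ell,\,i)$, and give each a weight of one plus its number of events. The total weight is
\begin{equation}
\Gamma=O(m+\kappa\tau).
\end{equation}
A \emph{sweep} starts at a given shift $i$ and visits consecutive shifts in this order for as long as their total weight is at most $2\kappa$. It computes $M$ at every visited shift in total time $\tO(\kappa)$, as follows.

First obtain $M(i)$ and $M(i-\ell)$ by merging the runs in each residue class of $x$ with those in the class of $\cD$ that it faces. Then advance by Eq.~\eqref{eq:rec}, summed over the light letters. On entering a new residue class, restart from two zeros: its first shift is below $-m$, where $M$ vanishes. It remains to generate the events in order. Store the support of each $v_c$ sorted by $(j\bmod\ell,\,j)$. For fixed $(c,a)$, the sweep order of the events is a cyclic rotation of this list. So one pointer for each $(c,a)$ can be placed by binary search, and a priority queue of these at most $\kappa$ pointers yields each successive event in time $\tO(1)$.

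A sweep succeeds if it visits some $i\in[0,n-m]$ with $T[i]\le k$. Run one sweep from the first shift. If it does not reach $i^*$, take the shortest stretch of shifts that ends at $i^*$ and has weight at least $\kappa$. Its weight is at most $(\kappa-1)+(\kappa+1)=2\kappa$, so a sweep from anywhere in it reaches $i^*$. A starting shift drawn in proportion to its weight therefore succeeds with probability at least $\kappa/\Gamma$. To draw it, choose uniformly among all shifts and all events. The events of one letter form a product of two lists, so they can be indexed without being enumerated.

With \textsc{Amplify}, the total time is
\begin{equation}\label{eq:sweep}
\tO\big(\sqrt{mk}+\kappa\sqrt\tau+Hm\big).
\end{equation}
The choice $\tau=\kappa$ gives $H=0$, the choice $\tau=m^{2/3}$ gives $H\le\kappa m^{-2/3}$, and the choice $\tau=0$ gives $H\le L$. These yield the three terms of $\Phi$.
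\end{proof}

\lead{The complete algorithm} proceeds as follows at threshold $k\ge1$.
\begin{enumerate}
\item For each $1\le\ell\le\min\{k,m/2\}$, apply the gap test at $80Rk$ to $\Br(\ell)$. This takes time $\tO(\sqrt{mk})$ in total.
\item Choose a window at random. If $k\le m^{1/3}$, apply (K1). Otherwise construct $C$, and apply Lemma~\ref{lem:dense} if some $\ell$ was accepted, or Lemma~\ref{lem:sparse} if none was.
\item Use \textsc{List} to check the proposed position, and flag it if $T[i]\le k$.
\item \textsc{Amplify} steps 2 and 3.
\end{enumerate}
Step 3 excludes false answers. If $d\le k$, then steps 2 and 3 succeed with probability $\tilde\Omega(m/N)$. Step 4 therefore uses $\tO(\sqrt{Nk})$ queries and time $\tO(\sqrt{Nk}+\sqrt{N/m}\,\Phi(k))$, and the term $\Phi$ arises only if $x$ is $k$-repetitive.

To find $d$, first test $d=0$ with \textsc{Match}. Otherwise double $k$ from $1$, capping it at $m$, until the search succeeds, and then bisect. This uses $O(\log m)$ thresholds, none larger than $2d$, and completes the proof of Theorem~\ref{thm:exact}. \qed

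\lead{Optimality.} For $d\le\sqrt m$ we have $\Phi(d)\le\sqrt{md}$, so the time meets the known $\Omega(\sqrt{Nd})$ query bound~\cite{jn,knw}. To recall why that bound holds, take $x=0^m$ and let $\cD$ consist of $\Theta(N/m)$ binary blocks of length $m$, separated by $m$ copies of a third letter. Then $d$ is the smallest number of ones in a block. Deciding $d\le k$ is an OR of threshold functions, which needs $\Omega(\sqrt{N/m}\sqrt{mk})$ queries for $k\le m/2$~\cite{beals,reichardt}.

The recent classical speedup can be added to ours. By Theorem~1.2 of Ref.~\cite{fjpu}, for each $\delta>0$ there is $\eta>0$ such that a sum of $H$ convolutions of length $O(m)$, with $\kappa$ nonzero inputs in total, takes time $\tO((\kappa+m)m^\delta+Hm^{1-\eta})$ over a sufficiently large prime field. Use this for the heavy part of the sum in Eq.~\eqref{eq:rec}, run the recurrence over all shifts, and take $\tau=m^{2(1-\eta)/3}$. Then $m^{1+\delta}+km^{(1-\eta)/3}$ may be included in the minimum defining $\Phi$.

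\section{QSA with a Relative Tolerance}\label{sec:approx}

The factor $\sqrt d$ in the lower bound comes from distinguishing $d$ mismatches from $d+1$. It disappears when a fixed relative error is allowed.

\begin{theorem}\label{thm:approx}
For $0<\epsilon<1$, a quantum algorithm finds a position with $T[i]\le(1+\epsilon)d$, with high probability, in time $\tO(\sqrt N/\epsilon)$.
\end{theorem}

The case $d=0$ contains unstructured search, so the dependence on $N$ is optimal~\cite{bbbv}. In the proof we may take $\epsilon\ge1/(m+1)$, because that value already forces $T[i]=d$.

\lead{Two further subroutines} are needed. For $K\ge1$, each takes time $\tO(1+\sqrt{n/K})$ on a subset $S$ of an interval of length $n$.

\textsc{Trim} returns an initial segment that has at most $2K$ elements of $S$ and contains every initial segment with at most $K$. If the gap test at $K$ accepts the whole interval, return it. Otherwise, bisect to find an accepted segment whose extension by one position is rejected.

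\textsc{Sample} returns each of the first $K$ elements of $S$ with probability $\Omega(1/K)$, and may otherwise return anything. First \textsc{Trim}, leaving $n'$ positions of which $f\le2K$ are in $S$. If $n'\le2K$, return a uniform position. Otherwise apply $t$ Grover layers, where $t$ is largest with $(2t+1)\arcsin\sqrt{2K/n'}\le\pi/2$. Each of the $f$ elements then has probability
\begin{equation}
\frac{\sin^2\!\big((2t+1)\arcsin\sqrt{f/n'}\big)}{f}\ge\frac{4(2t+1)^2}{\pi^2n'},
\end{equation}
which is $\Omega(1/K)$ because $2t+1=\Theta(\sqrt{n'/K})$.

\lead{Reduction to one window.} Fix $1\le k\le m$. We now use windows of at most $m$ positions, and write one window as $\cD[0,n)$ with $n<2m$.

\begin{lemma}\label{lem:window}
If the window has a position $i^*$ with $T[i^*]\le k$, then in time $\tO(\sqrt m/\epsilon)$ one can produce $\tO(1)$ positions which, with constant probability, include one with $T[i]\le(1+\epsilon/2)k$.
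\end{lemma}

The lemma implies the theorem. Check each proposed position by \textsc{Count} with cap $2k$ and error $\epsilon k/8$, and flag it if the estimate is at most $(1+3\epsilon/4)k$. Then \textsc{Amplify} over the $O(N/m)$ windows. The resulting search takes time $\tO(\sqrt N/\epsilon)$, succeeds whenever $d\le k$, and returns only positions with $T[i]\le(1+\epsilon)k$. Use \textsc{Match} for $k=0$. If that fails, bisect to find $k$ such that the search succeeds at $k$ and fails at $k-1$. The failure shows that $k\le d$, so the returned position has $T[i]\le(1+\epsilon)d$.

The rest of the section proves Lemma~\ref{lem:window}. Call a procedure a \emph{guess} if it takes time $\tO(\sqrt{m/k})$ and outputs $i^*$ with probability $\tilde\Omega(1/k)$. A guess is sufficient. Follow it by \textsc{Count} with cap $2k$ and error $\epsilon k/4$, and accept an estimate of at most $(1+\epsilon/4)k$. This accepts $i^*$, and accepts nothing with $T[i]>(1+\epsilon/2)k$. Amplification costs
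\begin{equation}
\tO\big(\sqrt k\cdot\epsilon^{-1}\sqrt{m/k}\big)=\tO(\sqrt m/\epsilon).
\end{equation}

\lead{A random block.} If $k>m/96$, a uniform position is a guess. Otherwise set
\begin{equation}
\mu=\frac{8k}{m},\qquad w=2\Big\lfloor\frac{m}{96k}\Big\rfloor,
\end{equation}
so that $1/12\le\mu w\le1/6$. Let $E\subseteq[0,m)$ be the set of mismatches of $i^*$. Call $a$ \emph{clean} if every interval $I\subseteq[0,m)$ containing $a$ satisfies
\begin{equation}\label{eq:clean}
|E\cap I|\le\mu|I|.
\end{equation}
The positions that are not clean are covered by intervals violating Eq.~\eqref{eq:clean}. A minimal such cover uses each point at most twice, so its total length is at most $2k/\mu=m/4$. Hence a uniform $a\in[0,m-w]$ is clean with probability at least $1/2$. Choose $a$ in this way and assume that it is clean. Since $\mu w<1$, the block $U=x[a,a+w)$ occurs exactly in $\cD$ at $i^*+a$.

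In time $\tO(\sqrt w)$ we can decide whether the least period $q$ of $U$ is at most $w/2$, and find it if so. The $q$ rotations of $U[0,q)$ are distinct, since otherwise $U$ would have a smaller period. Thus, if $q\le w/2$, the second occurrence in $U$ of its first half is at offset $q$. We find this offset with \textsc{Match} and check by Grover search that it is a period.

When $q\le w/2$, let $Y$ be the $q$-periodic extension of the block to all integers. For $y\in[0,n-q]$, let $Z_y$ be the $q$-periodic extension of $\cD[y,y+q)$. Both keep the original numbering of positions. Define the sets of \emph{defects}
\begin{equation}
\begin{aligned}
A&=\{b\in[0,m):x[b]\ne Y[b]\},\\
B_y&=\{j\in[0,n):\cD[j]\ne Z_y[j]\}.
\end{aligned}
\end{equation}
Call $y$ \emph{faithful} if $[y-i^*,y-i^*+q)$ lies in $[0,m)$ and avoids $A\cup E$. In that case $Z_y[i^*+b]=Y[b]$ for all $b$, and so
\begin{equation}\label{eq:faithful}
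b\in A\iff i^*+b\in B_y\qquad(b\in[0,m)\setminus E).
\end{equation}
There are four cases. When $q\le w/2$ the algorithm runs the procedures for Cases 2--4, so it need not know which one holds.

\lead{Case 1: $q>w/2$.} Distinct occurrences of $U$ are more than $w/2$ apart. Choose $y$ uniformly from $(-w,n)$, find the first occurrence $j$ of $U$ in the part of $\cD$ within $[y,y+2w)$, and output $j-a$. The output is $i^*$ whenever $i^*+a-w/2<y\le i^*+a$, which has probability $\Omega(w/m)=\Omega(1/k)$. The time is $\tO(\sqrt w)$, so this is a guess.

\lead{Case 2: many defects on the right.} Suppose that $q\le w/2$ and that some $e\in(a,m]$ satisfies
\begin{equation}\label{eq:right}
|A\cap[a,e)|>2\mu(e-a).
\end{equation}
We align a random defect of the target with a random defect of the database. Choose powers of two $\lambda,\lambda'\in[w,2m]$ and a position $y\in[0,n-q]$, uniformly and independently. Put $K_\lambda=\lceil3\mu\lambda\rceil+1$, which is $\Theta(\mu\lambda)$. \textsc{Sample} $b$ from the first $K_\lambda$ elements of $A\cap[a,a+\lambda)$, and $j$ from the first $K_{\lambda'}$ elements of $B_y\cap[y,y+\lambda')$. Output $j-b$. The time is $\tO(\mu^{-1/2})=\tO(\sqrt{m/k})$.

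For the analysis take the least $e$ in Eq.~\eqref{eq:right}, and let $\Lambda=e-a$. The block has no defects, so $\Lambda>w$. By minimality, $A\cap[a,e)$ has at most $2\mu\Lambda+1$ elements. By Eqs.~\eqref{eq:clean} and~\eqref{eq:right}, more than $\mu\Lambda$ of them lie outside $E$. If $\Lambda\le\lambda<2\Lambda$, then $b$ is one of these with probability $\Omega(\mu\Lambda/K_\lambda)=\Omega(1)$.

Fix such a $b$ and put $s=b-a\ge w$. By minimality of $e$ and Eq.~\eqref{eq:clean}, the interval $[a,b)$ has at most $3\mu s$ elements of $A\cup E$. Since $q\le s/2$ and $3\mu q\le1/4$, the number of faithful $y$ in $[i^*+a,i^*+b-q]$ is at least
\begin{equation}
s-q+1-3\mu sq\ge s/4.
\end{equation}
For each of them, Eq.~\eqref{eq:faithful} shows that $i^*+b\in B_y$ and that $[y,i^*+b)$ has at most $3\mu s$ elements of $B_y$. If $s<\lambda'\le2s$, we therefore obtain $j=i^*+b$ with probability at least
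\begin{equation}
\frac{s}{4n}\cdot\Omega\Big(\frac1{\mu s}\Big)=\Omega(1/k).
\end{equation}
Both scales are correct with probability $\Omega(1/\log^2m)$, so this is a guess.

\lead{Case 3: many defects on the left.} Suppose that $q\le w/2$ and $|A\cap[e,a+w)|>2\mu(a+w-e)$ for some $e\in[0,a+w)$. Reverse both sequences and apply Case 2. That argument used Eq.~\eqref{eq:clean} only for intervals containing the whole block, so it remains valid.

\lead{Case 4: few defects.} In the remaining case $|A|\le2\mu(m+w)\le16k+1/3$, so $|A|\le16k$ and $|A\cup E|\le17k$. At least $m-q+1-17kq\ge m/2$ values of $y$ are faithful. A uniform $y$ is thus faithful with probability at least $1/4$, and we assume that it is.

By Eq.~\eqref{eq:faithful}, the interval $[i^*,i^*+m)$ has at most $17k$ elements of $B_y$. \textsc{Trim} leftwards and rightwards from $y$ with $K=17k$. This gives an interval $J\supseteq[i^*,i^*+m)$ for which $B=B_y\cap J$ has at most $68k$ elements. Applying \textsc{Match} to $U[0,q)$ in $Z_y[0,2q)$ gives $(i^*+a)\bmod q$, because the rotations of $U[0,q)$ are distinct. Call $i$ \emph{admissible} if $i\equiv i^*\pmod q$ and $[i,i+m)\subseteq J$.

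At an admissible position the two periodic backgrounds agree, so mismatches occur only at defects. A defect facing a non-defect is a mismatch. Two facing defects give one mismatch if their letters differ and none if they agree. As in Ref.~\cite{ckw}, this gives
\begin{equation}\label{eq:split}
T[i]=|A|+\beta(i)-G(i),
\end{equation}
where $\beta(i)=|B\cap[i,i+m)|$ and
\begin{equation}
G(i)=\sum_{b\in A,\ i+b\in B}\big(1+\mathbf 1[x[b]=\cD[i+b]]\big).
\end{equation}
Here $G(i)\le32k$, and $G(i)$ is the size of a subset of $2m$ items with membership decided by $O(1)$ queries.

Put $\Delta=\epsilon k/40$. We first estimate $|A|$ to within $\Delta$, and build a table giving every $\beta(i)$ to within $8\Delta$. If $k\le\epsilon^{-2}$, simply \textsc{List} $B$ in time $\tO(\sqrt{mk})=\tO(\sqrt m/\epsilon)$. Otherwise halve $J$ recursively. Use \textsc{Count} with cap $68k$ and error $\Delta$, and split a piece if it has more than one position and its estimate exceeds $2\Delta$. A piece that is split holds more than $\Delta$ elements of $B$, so each level has $O(1/\epsilon)$ splits. A final piece is a single position or holds at most $3\Delta$ elements. Now \textsc{Count} the elements of $B$ before each boundary of a final piece. This determines every prefix count to within $4\Delta$, and hence $\beta$ to within $8\Delta$. The $\tO(1/\epsilon)$ calls cost $\tO(\epsilon^{-2}\sqrt{m/k})$, which is again $\tO(\sqrt m/\epsilon)$.

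We can now look up, in time $\tO(1)$, an estimate $P(i)$ of $|A|+\beta(i)$ with error at most $9\Delta$. For each scale $g=\Delta,2\Delta,4\Delta,\dots$ up to $64k$, \textsc{Amplify} the following trial.
\begin{enumerate}
\item If $g=\Delta$, choose $i$ uniformly in the window. Otherwise \textsc{Sample} $b$ from $A$ and $j$ from $B$, with $K=68k$, and set $i=j-b$. Reject if $i$ is not admissible.
\item If $g=\Delta$, set $\tilde G=0$. Otherwise let $\tilde G$ be the estimate of $G(i)$ from \textsc{Count} with cap $g$ and error $\Delta$.
\item Accept if $P(i)-\tilde G\le k+10\Delta$.
\end{enumerate}
At every scale $\tilde G\le G(i)+\Delta$. By Eq.~\eqref{eq:split}, an accepted position therefore has $T[i]\le k+20\Delta=(1+\epsilon/2)k$. If $G(i^*)\le g$, then $\tilde G\ge G(i^*)-\Delta$ at $i=i^*$, so $i^*$ is accepted whenever it is drawn.

If $G(i^*)\le\Delta$, the first scale succeeds in time $\tO(\sqrt m)$. Otherwise some later scale has $g/2<G(i^*)\le g$. More than $g/4$ pairs $(b,j)\in A\times B$ then have $j-b=i^*$, and each is drawn with probability $\Omega(1/k^2)$. It is therefore enough to allow scale $g$ the time
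\begin{equation}
\tO\bigg(\frac{k}{\sqrt g}\Big(\sqrt{\frac mk}+\frac{\sqrt{mg}}{\Delta}\Big)\bigg)=\tO\Big(\frac{\sqrt m}{\epsilon}\Big),
\end{equation}
where we used $g\ge\Delta$. A small $g$ makes $i^*$ harder to draw, but it makes each estimate cheaper by the same factor. There are $O(\log(2/\epsilon))$ scales. This proves Lemma~\ref{lem:window} and Theorem~\ref{thm:approx}. \qed

\section{Implementation of QSA with Approximate Data Encoding}\label{sec:load}

High fidelity of a single database state cannot give a worst-case guarantee. Deleting the unique best entry from a uniform superposition of $N$ entries leaves fidelity $1-1/N$, yet Grover layers built from that state never return the deleted entry. A guarantee can be restored by compiling several circuits, each weighted towards the errors of those before it. This is a direct application of the boosting method of Freund and Schapire~\cite{fs}, followed by the usual coherent majority vote~\cite{bbbv}.

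A \emph{loader} is a unitary circuit that acts as $\ket j\ket0\mapsto\ket j\ket{\psi_j}$. For a probability vector $p$, its fidelity is the squared overlap between the state $\sum_j\sqrt{p_j}\ket j\ket{\psi_j}$ and the ideal state $\sum_j\sqrt{p_j}\ket j\ket{\cD[j]}$. Writing $F_j=|\langle\cD[j]|\psi_j\rangle|^2$, the Cauchy--Schwarz inequality bounds this fidelity as
\begin{equation}\label{eq:fid}
\Big|\sum_jp_j\langle\cD[j]|\psi_j\rangle\Big|^2\le\sum_jp_jF_j.
\end{equation}

\begin{theorem}\label{thm:load}
Let $\gamma>0$. Suppose that a compiler returns, for any requested $p$, a loader of fidelity at least $1/2+\gamma$ together with its values $F_j$. Then $O(\gamma^{-2}\log N)$ loaders, compiled once, suffice for Theorems~\ref{thm:exact} and~\ref{thm:approx}. Each database query uses each loader and its inverse once. At fidelity $1/2$, no algorithm that sees the database only through the loaders has such a guarantee.
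\end{theorem}

\begin{proof}
In round $s=1,\dots,t$, request a loader for the weights
\begin{equation}
p_j\propto\exp\Big(-2\gamma\sum_{s'<s}F_j^{(s')}\Big).
\end{equation}
The unnormalised weights initially sum to $N$. By Hoeffding's lemma and Eq.~\eqref{eq:fid}, each round multiplies their sum by
\begin{equation}
\sum_jp_je^{-2\gamma F_j^{(s)}}\le e^{-2\gamma(1/2+\gamma)+\gamma^2/2}.
\end{equation}
No weight exceeds the sum. Taking logarithms gives, for every $j$,
\begin{equation}
\frac1t\sum_{s=1}^tF_j^{(s)}\ge\frac12+\frac{3\gamma}4-\frac{\ln N}{2\gamma t}\ge\frac12+\frac\gamma2
\end{equation}
once $t\ge2\gamma^{-2}\ln N$.

To answer a query, apply the $t$ loaders to fresh registers, add the majority letter to the output register, and undo the loaders. For each address the registers are in a product state. By Hoeffding's inequality, the component in which $\cD[j]$ lacks a strict majority has squared norm at most $e^{-\gamma^2t/2}$. The address is preserved, so the operation differs from Eq.~\eqref{eq:oracle} by at most $2e^{-\gamma^2t/4}$ in norm on any input. These errors add over polynomially many queries, and $t=O(\gamma^{-2}\log N)$ makes their sum negligible.

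For the last claim, take databases $\cD$ and $\cD'$ with no correct answer in common. Let $\ket{\psi_j}$ be the normalisation of $\ket{\cD[j]}+\ket{\cD'[j]}$. This loader has fidelity at least $1/2$ for both databases and every $p$, so a compiler may always return it.
\end{proof}

The target can be loaded in the same way. Theorem~\ref{thm:load} requires circuits that preserve the address register, which is a restriction on the circuits used in Ref.~\cite{cjh}. It does not bound the size of the loaders or the cost of compiling them, and it does not assert that GASP reaches the required fidelity on large databases. It covers systematic compilation error. Random faults during a query are a different matter and can remove the Grover speedup~\cite{rs}.

\section{Conclusion}\label{sec:conclusion}

This work has reduced the quantum time needed for both exact and approximate alignment under Hamming distance. The exact algorithm is optimal up to logarithmic factors for $d\le\sqrt m$, and it runs in time $\tO(\sqrt{Nd})$ at larger distances unless the target is repetitive. With any fixed relative tolerance, alignment costs no more than exact matching, again up to logarithmic factors. Both results hold for every input and tolerate approximately compiled loaders.

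We have not shown that time $\tO(\sqrt{Nd})$ is always achievable. For repetitive targets with $d>\sqrt m$, Eq.~\eqref{eq:main} exceeds that value by up to $m^{1/6}$ for DNA or protein alphabets, and by up to $m^{1/3}$ in general. For such fixed alphabets, the gain in worst-case exact time is confined to $m^{1/3}<d<m^{2/3}$, because the term $Lm$ already follows from the FFT. Closing this gap, determining the best dependence on $\epsilon$, and allowing insertions and deletions are natural next steps.

\section{Data availability}
No data were generated or analysed in this work.

\end{document}
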